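\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tU}{\widetilde{U}}

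\begin{document}

\title{No choice of Lagrangian rescues the least action principle for the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Admissible weak solutions of the multi-dimensional isentropic Euler equations are not unique. It has been proposed to select one of them by minimizing an integral, such as the action or the energy, and such proposals have been refuted one at a time. We show that no other integrand can do better. Let $L$ be any function of time, density and momentum that is continuous in the state and suitably integrable in time. Then either $L$ is affine in the conserved quantities, and its integral does not distinguish between solutions, or minimizing its integral rules out the classical solution for the collision of two arbitrarily weak planar shocks. No convexity, smoothness, isotropy or growth condition is imposed, and every adiabatic exponent $\gamma\geq1$ is covered. If $L$ does not depend on time, the failure already occurs for Riemann data, and it also affects the local-in-time version of the principle.
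\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In one space dimension, systems of conservation laws with data of small total variation have a satisfactory well-posedness theory, see \name{Glimm}~\cite{Glimm} and \name{Bressan}-\name{Crasta}-\name{Piccoli}~\cite{BCP}. In several dimensions the entropy inequality does not single out a solution, as \name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DS09,DS10} discovered by convex integration. An additional criterion is therefore needed, and the least one would ask of it is to agree with the one-dimensional theory where that theory applies. We prove that no criterion of least action type meets this requirement, unless it accepts every solution.

We consider the Euler equations
\begin{equation}\label{eq:euler}
\begin{split}
\partial_t\rho+\Div(\rho\uu)&=0,\\
\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\nabla p(\rho)&=0
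\end{split}
\end{equation}
for $t>0$ and $\xx=(x,y)\in\R^2$, with $p(\rho)=\rho^\gamma$ and $\gamma\geq1$. We write $U=(\rho,\mm)=(\rho,\rho\uu)$ for the state, $\OO=(0,\infty)\times\R^2$ for the state space, and $P(\rho)=\rho\int_1^\rho p(r)r^{-2}\dd r$ for the pressure potential.

\begin{defn}
An \emph{admissible weak solution} with initial data $U_0$ is a measurable function $U$ on $(0,\infty)\times\R^2$, with values in a compact subset of $\OO$, which satisfies \eqref{eq:euler} and
\begin{equation}\label{eq:energy}
\partial_t\Big(\half\rho|\uu|^2+P(\rho)\Big)+\Div\Big[\Big(\half\rho|\uu|^2+P(\rho)+p(\rho)\Big)\uu\Big]\leq0
\end{equation}
in the sense of distributions on $[0,\infty)\times\R^2$, with the initial terms given by $U_0$.
\end{defn}

The usual test for a selection criterion is the planar Riemann problem. It has a classical self-similar solution, called the \emph{1-D solution}. Whenever this solution contains a shock there are infinitely many other admissible weak solutions, see \name{Chiodaroli}-\name{De~Lellis}-\name{Kreml}~\cite{CDK}, \name{Chiodaroli}-\name{Kreml}~\cite{CK} and \name{Klingenberg}-\name{Markfelder}~\cite{KM}. For $\gamma<3$ and certain data, the entropy rate criterion of \name{Dafermos}~\cite{Dafermos} rejects the 1-D solution \cite{CK}. \name{Markfelder}~\cite{Markfelder} gave a counterexample to a local form of that criterion.

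\name{Gimperlein}-\name{Grinfeld}-\name{Knops}-\name{Slemrod}~\cite{GGKS1} proposed instead to minimize the action, that is, the integral up to a final time $T$ of
\begin{equation}\label{eq:L0}
L_0(U)=\frac{|\mm|^2}{2\rho}-P(\rho).
\end{equation}
\name{Markfelder}-\name{Pellhammer}~\cite{MP1} found Riemann data, with $\gamma=2$ and two strong shocks, for which the 1-D solution is not a minimizer. The principle was then localized in time \cite{GGKS2}, and the local version was refuted in \cite{MP2} by an example containing a vortex sheet. \name{Gimperlein}~\cite{Gimperlein} compared energy and action on general fan subsolutions.

These counterexamples concern two particular integrands, and they leave open whether a better one exists. There are many candidates. For example, \name{Brenier}~\cite{Brenier} minimizes the time integral of a convex entropy and recovers shocks of the Burgers equation in this way. Time-dependent weights are used by \name{Vorotnikov}~\cite{Vorotnikov} and in the semiflow selection of \name{Breit}-\name{Feireisl}-\name{Hofmanov\'a}~\cite{BFH}. We therefore admit all integrands that do not depend explicitly on the position.

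\begin{defn}
A \emph{Lagrangian} is a function $L:(0,\infty)\times\OO\to\R$, measurable in $t$ and continuous in $U$, such that
\begin{equation}\label{eq:integrable}
\int_0^\infty t\,\max_{U\in K}|L(t,U)|\dd t<\infty\qquad\text{for every compact }K\subset\OO.
\end{equation}
It is \emph{trivial} if $L(t,\cdot)$ is an affine function of $(\rho,\mm)$ for a.e.~$t$.
\end{defn}

Condition \eqref{eq:integrable} makes the differences of actions below finite. A final time $T$ is included by setting $L=0$ for $t>T$.

We test Lagrangians on the head-on collision of two equal planar shocks. Given $0<\rho_1<\rho_M$, define $V>0$ and $\rho_2\in(0,\rho_1)$ by
\[
V^2=\big(p(\rho_M)-p(\rho_1)\big)\Big(\frac1{\rho_1}-\frac1{\rho_M}\Big)=\big(p(\rho_1)-p(\rho_2)\big)\Big(\frac1{\rho_2}-\frac1{\rho_1}\Big),
\]
and put $\sigma=\rho_1V/(\rho_M-\rho_1)$ and $\sigma'=\rho_1V/(\rho_1-\rho_2)$. For $t_*\geq0$ let
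\begin{equation}\label{eq:collision}
(\rho,\uu)(t,\xx)=\begin{cases}
(\rho_2,\mathbf 0),&|y|<\sigma'(t_*-t),\\
(\rho_M,\mathbf 0),&|y|<\sigma(t-t_*),\\
\big(\rho_1,(0,-V\operatorname{sgn}y)\big),&\text{otherwise}.
\end{cases}
\end{equation}
All discontinuities are Lax shocks, so this is an admissible weak solution. A \emph{collision} is a solution that has the form \eqref{eq:collision} in some inertial frame, and its \emph{strength} is $1-\rho_1/\rho_M$. For $t_*=0$ it is the 1-D solution of a Riemann problem.

A \emph{competitor} of a collision $U$ is an admissible weak solution $\tU$ with the same initial data which, in the coordinates of \eqref{eq:collision}, is periodic in $x$ and equals $U$ outside some wedge $\{|y|\leq C(t-t_*)\}$. We compare the actions per unit length in $x$:
\[
\mathcal A_L[\tU]-\mathcal A_L[U]:=\int_0^\infty\!\!\int_\R\fint\big(L(t,\tU)-L(t,U)\big)\dd x\dd y\dd t,
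\]
where $\fint$ is the mean over one period.

\begin{defn}
A collision $U$ fulfills the \emph{$L$-principle} if no competitor $\tU$ satisfies $\mathcal A_L[\tU]<\mathcal A_L[U]$.
\end{defn}

The principle of \cite{GGKS1} corresponds to $L=\mathbf 1_{\{t<T\}}L_0$. If $L$ is trivial, conservation of mass and momentum gives all competitors the same action. Our main result deals with all other Lagrangians.

\begin{thm}\label{thm:main}
Let $\gamma\geq1$ and let $L$ be a non-trivial Lagrangian. Then there are collisions of arbitrarily small strength which do not fulfill the $L$-principle.
\end{thm}

For integrands independent of time we prove more.

\begin{thm}\label{thm:local}
Let $\gamma\geq1$ and let $L:\OO\to\R$ be continuous and not affine. Then there are Riemann data, whose 1-D solution $U$ consists of two shocks of arbitrarily small strength, and a competitor $\tU$ such that
\begin{equation}\label{eq:local}
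\liminf_{T\to0}\frac1{T^2}\int_0^T\!\!\int_\R\fint\big(L(\tU)-L(U)\big)\dd x\dd y\dd t<0.
\end{equation}
\end{thm}

Thus the local criterion of \cite{GGKS2} fails whichever non-affine integrand replaces $L_0$. Dilations of $\tU$ are again competitors, so the same data also violate the principle with any fixed final time. For $L=L_0$ we recover the conclusions of \cite{MP1,MP2}, now for all $\gamma$, for weak shocks and without a vortex sheet.

\begin{rem}
The theorems remain true for any larger comparison class, for instance measure-valued solutions. Nor does it help to minimize several Lagrangians one after the other: the trivial ones remove nothing, and the first non-trivial one removes a collision. The proofs also apply in dimensions $d\geq3$, with solutions that do not depend on the additional variables.
\end{rem}

In Section~\ref{sec:shape} we construct competitors that contain a thin layer of gas of lower density, and we estimate their action to first order in the thickness of the layer. In Section~\ref{sec:proof} we adapt the layer to a given Lagrangian and prove both theorems. Section~\ref{sec:remarks} explains the mechanism and the scope of the result.

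\section{Shape of the competitors}\label{sec:shape}

In this section $U$ is the solution \eqref{eq:collision} with $t_*=0$. We write $U_M=(\rho_M,\mathbf 0)$, $p_M=p(\rho_M)$ and $c=\sqrt{p'(\rho_M)}$. For a differentiable function $L$ we set
\[
L(U'|U_M)=L(U')-L(U_M)-DL(U_M)(U'-U_M),
\]
and we define $P(\rho|\rho_M)$ in the same way. For $0<\rho<\rho_M$ let
\[
\varsigma(\rho)=\Big(\frac{\rho}{\rho_M}\,\frac{p_M-p(\rho)}{\rho_M-\rho}\Big)^{1/2}\in(0,c).
\]
Then $\sigma=\varsigma(\rho_1)$, and the states of $U$ in the regions $\pm y>\sigma t$ are
\[
U_\pm=U_M+\mu_1(1,0,\pm\sigma),\qquad\mu_1=\rho_1-\rho_M<0.
\]
For every $\rho_1\in(0,\rho_M)$ we have
\begin{equation}\label{eq:negative}
L_0(U_\pm|U_M)=\frac{(\rho_M-\rho_1)(p_M-p(\rho_1))}{2\rho_M}-\int_{\rho_1}^{\rho_M}(r-\rho_1)\frac{p'(r)}r\dd r<0.
\end{equation}
To see this, use $1/r>1/\rho_M$ and then Chebyshev's integral inequality for the non-decreasing functions $r-\rho_1$ and $p'(r)$.

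After subtracting a multiple of the continuity equation, \eqref{eq:energy} becomes the inequality for the energy $E=\half\rho|\uu|^2+P(\rho|\rho_M)$ with flux $(E+p-p_M)\uu$. We use this normalization from now on and write $F$ for the $y$-component of the flux. Let $[\,\cdot\,]$ denote the jump in the direction of increasing $y$. On the two shocks $y=\pm\sigma t$ a direct computation gives
\begin{equation}\label{eq:dissipation}
[F]\mp\sigma[E]=\frac{\sigma\rho_M}{\rho_1}L_0(U_\pm|U_M)<0.
\end{equation}

\subsection{From planar subsolutions to solutions}

Convex integration enters only through the following result.

\begin{lemma}[{\cite[Lemma~3.7]{CDK}}]\label{lem:CDK}
Let $\vb_0\in\R^2$, let $B_0$ be a symmetric traceless $2\times2$ matrix, and let $C_0>0$ satisfy $\vb_0\otimes\vb_0-B_0<\frac{C_0}2I$. For every open set $\Omega\subset\R\times\R^2$ there are a bounded vector field $\vb$ and a bounded field $B$ of symmetric traceless matrices, both vanishing outside $\Omega$, such that $\Div\vb=0$ and $\partial_t\vb+\Div B=0$ in $\R\times\R^2$, and
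\[
(\vb_0+\vb)\otimes(\vb_0+\vb)-(B_0+B)=\tfrac{C_0}2I\qquad\text{a.e.~in }\Omega.
\]
\end{lemma}

A planar subsolution will consist of five functions $(\rho,m,\Pi,E,F)$ of $(t,y)$ with
\begin{equation}\label{eq:linear}
\partial_t\rho+\partial_ym=0,\qquad\partial_tm+\partial_y\Pi=0,\qquad\partial_tE+\partial_yF\leq0.
\end{equation}
A state with velocity $(0,v)$ defines such a tuple through $m=\rho v$, $\Pi=\rho v^2+p(\rho)$, its energy and its energy flux. For a general tuple we put
\begin{equation}\label{eq:defects}
\begin{gathered}
r_2=\Pi-\frac{m^2}\rho-p(\rho),\qquad r_1=2E-2P(\rho|\rho_M)-\frac{m^2}\rho-r_2,\\
a=\frac1{r_2}\Big(F-\big(E+p(\rho)-p_M\big)\frac m\rho\Big)\quad\text{if }r_2>0,
\end{gathered}
\end{equation}
and $\bar\uu=(0,m/\rho)$, $\va=(0,a)$. Here $r_1$ and $r_2$ are the Reynolds stresses in the directions $x$ and $y$. The idea of treating the energy flux as an independent unknown is taken from \name{Gebhard}-\name{Kolumb\'an}~\cite{GK} and \name{Markfelder}~\cite{Markfelder}. We realize a prescribed flux by applying Lemma~\ref{lem:CDK} in the frame moving with velocity $\va$.

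\begin{prop}\label{prop:realization}
Let $(\rho,m,\Pi,E,F)$ be bounded, with $\inf\rho>0$, and let \eqref{eq:linear} hold in the sense of distributions for $t>0$. Assume that there are countably many disjoint bounded open sets $\Omega_i\subset\{|y|<ct\}$, called cells, with the following properties.
\begin{itemize}
\item On each cell the tuple is constant and $r_1,r_2>0$. The numbers $a$ are bounded uniformly in $i$.
\item Almost everywhere outside the cells, the tuple is that of $U_+$ for $y>0$ and that of $U_-$ for $y<0$.
\end{itemize}
Then there is a competitor $\tU=(\rho,\rho\uu)$, with period $1$ in $x$, which equals $U_\pm$ outside the cells and satisfies
\begin{equation}\label{eq:circle}
|\uu-\va|^2=|\bar\uu-\va|^2+\frac{r_1+r_2}\rho
\end{equation}
a.e.~over each cell. Moreover, for a.e.~$t$ and every $i$, the means over the slice $\{\xx:0<x<1,\ (t,y)\in\Omega_i\}$, if it is non-empty, are
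\begin{equation}\label{eq:means}
\fint\uu\dd\xx=\bar\uu,\qquad\fint\rho|\uu-\bar\uu|^2\dd\xx=r_1+r_2.
\end{equation}
\end{prop}

\begin{proof}
Fix a cell and let $Z=\{(t,\xx):0<x<1,\ (t,y)\in\Omega_i\}$. Put $R=\operatorname{diag}(r_1,r_2)$ and $\vb_0=\bar\uu-\va$. Define $C_0$ and the traceless matrix $B_0$ by $B_0+\frac{C_0}2I=\vb_0\otimes\vb_0+R/\rho$. Since $R>0$, Lemma~\ref{lem:CDK} applies on the set $\{(t,\xx-t\va):(t,\xx)\in Z\}$. Evaluate the resulting fields at $(t,\xx-t\va)$, call them again $\vb$ and $B$, and set $B'=B+\va\otimes\vb+\vb\otimes\va$. These fields vanish outside $Z$ and solve
\begin{equation}\label{eq:b}
\Div\vb=0,\qquad\partial_t\vb+\Div B'=0.
\end{equation}
In $Z$ the velocity $\uu=\bar\uu+\vb$ satisfies \eqref{eq:circle} and
\[
\rho\uu\otimes\uu+p(\rho)I=\operatorname{diag}\big(r_1+p(\rho),\Pi\big)+\rho B'.
\]
Taking the trace shows that its energy is $E+\rho\,\va\cdot\vb$. With the constant $\beta=E+p(\rho)-p_M-\rho\,\va\cdot\bar\uu$, its energy flux is
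\[
\rho(\uu\otimes\uu)\va+\beta\uu=(0,F)+\rho B'\va+\beta\vb.
\]
By \eqref{eq:b}, the terms containing $\vb$ or $B'$ contribute nothing to the balances of mass, momentum and energy.

We do this in all cells and extend periodically in $x$. The added terms have disjoint supports and are uniformly bounded by \eqref{eq:circle}, so they can be summed in the sense of distributions. Hence \eqref{eq:euler} and \eqref{eq:energy} follow from \eqref{eq:linear} for $t>0$. The solution is bounded and equals the Riemann data for $|y|>ct$, so it attains these data strongly in $L^1_{\rm loc}$.

Finally, $Z$ is bounded, so \eqref{eq:b} gives $\int\vb(t,\xx)\dd\xx=0$ for a.e.~$t$. Together with \eqref{eq:circle} this yields \eqref{eq:means}.
\end{proof}

The first two equations in \eqref{eq:linear} hold whenever
\[
(\rho,m,\Pi)=\mathcal HN:=(N_{yy},-N_{ty},N_{tt})
\]
for a potential $N\in W^{2,\infty}_{\rm loc}$. The next lemma allows us to work with piecewise smooth potentials.

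\begin{lemma}\label{lem:spline}
Let $\Omega\subset\R^2$ be open, $N\in C^\infty(\Omega)$ and $\eps>0$. There is $\varphi$ with $\|\varphi\|_{W^{2,\infty}(\R^2)}\leq\eps$ and $D^2\varphi=0$ a.e.~outside $\Omega$, such that $D^2(N+\varphi)$ is constant on each of countably many disjoint bounded open sets which fill $\Omega$ up to a null set.
\end{lemma}

\begin{proof}
Tile the plane by equilateral triangles of side $h$, and divide each of them into six by its medians. By \name{Powell}-\name{Sabin}~\cite{PS}, there is a unique $C^1$ function which is quadratic on the small triangles and has prescribed values and gradients at the vertices of the tiling. On each tile it depends only on the data at the three vertices. This interpolation reproduces quadratic polynomials. By Taylor's formula and scaling, it approximates any $\phi\in C_c^\infty(\R^2)$ with error $O(h)$ in $W^{2,\infty}$, and it enlarges the support by at most $h$.

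Let $(\chi_j)_{j\geq1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity. Choose interpolants $\psi_j$ of $\chi_jN$ with error at most $2^{-j}\eps$, on meshes so fine that their supports form a locally finite family in $\Omega$. Then $\varphi=\sum_j(\psi_j-\chi_jN)$ has the required properties, since $N+\varphi=\sum_j\psi_j$ in $\Omega$.
\end{proof}

\subsection{A thin layer and its sound waves}

\begin{defn}\label{defn:layer}
A \emph{layer} is given by a density $\rho_\ell\in(0,\rho_M)$, a speed $s>0$ and an energy $e>0$ such that, with $\mu=\rho_\ell-\rho_M$, the tuple
\begin{equation}\label{eq:layer}
(\rho,m,\Pi,E,F)=(\rho_\ell,\ \mu s,\ p_M+\mu s^2,\ e,\ se)
\end{equation}
has $r_1,r_2>0$. We mark the quantities \eqref{eq:defects} of this tuple with the index $\ell$, and we put $U_\ell=U_M+\mu(1,0,s)$.
\end{defn}

One computes
\begin{equation}\label{eq:r2layer}
r_{2,\ell}=|\mu|\frac{\rho_M}{\rho_\ell}\big(\varsigma(\rho_\ell)^2-s^2\big).
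\end{equation}
So the possible speeds are $0<s<\varsigma(\rho_\ell)$, and the choice of $e$ gives $r_{1,\ell}$ any positive value.

Let $\mathcal D_\ell\subset\OO$ be the set of states $(\rho_\ell,\rho_\ell\uu)$ with $\uu$ in the closed disc bounded by the circle \eqref{eq:circle} of the layer. For a $C^2$ function $L$ of the state, let $\lambda(L)$ be the maximum over $\mathcal D_\ell$ of the largest eigenvalue of $D^2_\mm L$. We define
\begin{equation}\label{eq:costs}
\begin{aligned}
\Lambda(L)&=L(U_\ell|U_M)+\half\lambda(L)\rho_\ell(r_{1,\ell}+r_{2,\ell}),&\qquad Q&=|\mu|(c^2-s^2),\\
h_\pm(L)&=L(U_\pm|U_M)/Q_1,&Q_1&=|\mu_1|(c^2-\sigma^2).
\end{aligned}
\end{equation}

Assume that $s<\sigma$. We shall insert the layer along the ray $y=st$, with thickness $\eta\theta(t)$ for a small $\eta>0$. A \emph{profile} is a pair $(\theta,\kappa)$ of non-negative functions on $(0,\infty)$, where $\theta$ is smooth, $\kappa$ is a bounded step function with locally finitely many jumps, and
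\[
|\theta^{(j)}(t)|\leq C_jt^{1-j}\quad(j\geq0),\qquad\theta'\leq\kappa.
\]
The sound waves emitted by the layer are described by
\begin{equation}\label{eq:f}
f_\pm(t)=\sum_{n\geq0}\Big[\Theta\Big(\frac t{q^{2n}q_\pm}\Big)-\Theta\Big(\frac t{q^{2n+1}q_\mp}\Big)\Big],\qquad q=\frac{c+\sigma}{c-\sigma},\quad q_\pm=\frac{c\mp s}{c-\sigma},
\end{equation}
where $\Theta(t)=\int_0^t\theta$. A signal leaving the layer at time $t$ reaches the shock $y=\pm\sigma t$ at time $q_\pm t$, and each further passage between the shocks multiplies the time by $q$. Since $q>1$, the series converge with all derivatives, and
\begin{equation}\label{eq:frelation}
|f_\pm^{(j)}(t)|\leq C_jt^{2-j},\qquad f_\pm(t)+f_\mp(t/q)=\Theta(t/q_\pm).
\end{equation}

\begin{prop}\label{prop:competitor}
Fix a layer with $s<\sigma$, a profile $(\theta,\kappa)$, and a compact convex set $K\subset\OO$ whose interior contains $U_M$, $U_\pm$ and $\mathcal D_\ell$. Write $\|L\|=\|L\|_{C^3(K)}$. There is a constant $C$ such that, for every small $\eta>0$, some competitor $\tU$ with values in $K$ satisfies
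\begin{equation}\label{eq:variation}
\int_\R\fint\big(L(\tU(t,\xx))-L(U(t,\xx))\big)\dd x\dd y\leq\eta J_L(t)+C\eta^{3/2}\,t\,\|L\|
\end{equation}
for a.e.~$t>0$ and all $L\in C^3(K)$, where
\begin{equation}\label{eq:J}
J_L(t)=\Lambda(L)\theta(t)-Q\sum_\pm h_\pm(L)f'_\pm(t)+\rho_Me\,\|L\|\int_t^{ct/s}\kappa(\tau)\dd\tau.
\end{equation}
\end{prop}

\begin{proof}
All constants below are independent of $\eta$, $t$, $y$ and $L$.

\emph{Step 1: Linear waves.} For $|y|<ct$ let
\[
w_\pm(t,y)=\frac Q{2c}\Big[f_\pm\Big(\frac{ct\mp y}{c-\sigma}\Big)-f_\pm\Big(\frac{ct\pm y}{c+\sigma}\Big)\Big]+\eta^{1/2}(\sigma^2t^2-y^2).
\]
On every narrower cone we have $|D^jw_\pm|\leq C_jt^{2-j}$. With $k_0=2(c^2+\sigma^2)$,
\begin{equation}\label{eq:wave}
(\partial_t^2-c^2\partial_y^2)w_\pm=k_0\eta^{1/2}.
\end{equation}
On the ray $y=\pm\sigma t$,
\begin{equation}\label{eq:wall}
w_\pm=0,\qquad\partial_yw_\pm=\mp\frac{Qf_\pm'(t)}{c^2-\sigma^2}\mp2\eta^{1/2}\sigma t.
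\end{equation}
By \eqref{eq:frelation},
\[
w_+-w_-=\frac Q{2c}\Big[\Theta\Big(\frac{ct-y}{c-s}\Big)-\Theta\Big(\frac{ct+y}{c+s}\Big)\Big].
\]
Hence, on the ray $y=st$,
\begin{equation}\label{eq:kink}
w_+-w_-=0,\qquad\partial_y(w_+-w_-)=\mu\theta(t).
\end{equation}

\emph{Step 2: The potential.} Let $N_M=\half(\rho_My^2+p_Mt^2)$ and
\[
N_\pm=N_M+\frac{\mu_1}2(y\mp\sigma t)^2,\qquad M_\pm=N_M+\eta w_\pm,\qquad N_\ell=M_++\frac\mu2(y-st)^2.
\]
By the Rankine-Hugoniot conditions, $\mathcal HN_\pm$ is the triple $(\rho,m,\Pi)$ of $U_\pm$. We join $N_-,M_-,N_\ell,M_+,N_+$, in this order, to a $C^1$ function.

The potentials $N_\ell$ and $M_+$ already agree to first order on $y=st$. By \eqref{eq:wall} and \eqref{eq:kink}, each of the differences $N_--M_-$, $N_\ell-M_-$ and $N_+-M_+$ has the form
\[
\Delta=\frac\nu2(y-zt)^2+\eta W,\qquad\nu\neq0,\quad W(t,zt)=0,
\]
with $z=-\sigma$, $s$ and $\sigma$, respectively. Put $\xi(t)=-W_y(t,zt)/\nu$ and $Y(t)=zt+\eta\xi(t)$. The values $d_0(t)$ of $\Delta$ and $d_1(t)$ of $\Delta_y$ on the curve $y=Y(t)$ are
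\[
d_0=\eta^2\Big(\frac\nu2\xi^2+\xi\int_0^1W_y(t,zt+\tau\eta\xi)\dd\tau\Big),\qquad d_1=\eta^2\xi\int_0^1W_{yy}(t,zt+\tau\eta\xi)\dd\tau.
\]
Thus $|d_0^{(j)}|\leq C_j\eta^2t^{2-j}$ and $|d_1^{(j)}|\leq C_j\eta^2t^{1-j}$. To the potential $M_\pm$ occurring in $\Delta$ we add
\[
\chi(y/t)\big(d_0(t)+d_1(t)(y-Y(t))\big),
\]
where $\chi$ is a fixed cut-off which equals $1$ near $z$ and vanishes near the other two speeds. We leave $N_\pm$ and $N_\ell$ unchanged. The correction has second derivatives of size $O(\eta^2)$, and it makes the two potentials agree to first order on $y=Y(t)$.

By \eqref{eq:wall} and \eqref{eq:kink} the three curves are
\begin{equation}\label{eq:curves}
Y_\pm(t)=\pm\Big(\sigma t+\eta\frac Q{Q_1}f_\pm'(t)+\frac{2\eta^{3/2}\sigma t}{|\mu_1|}\Big),\qquad Y_\ell(t)=st-\eta\theta(t).
\end{equation}
For small $\eta$ they satisfy $-ct<Y_-<Y_\ell\leq st<Y_+<ct$. Let
\[
\Gamma_-=\{Y_-<y<Y_\ell\},\qquad\Gamma_\ell=\{Y_\ell<y<st\},\qquad\Gamma_+=\{st<y<Y_+\}.
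\]
Define $N$ as the corrected $M_\pm$ in $\Gamma_\pm$, as $N_\ell$ in $\Gamma_\ell$, and as $N_\pm$ in the two outer regions. Then $N$ is $C^1$ and has bounded second derivatives. Apply Lemma~\ref{lem:spline} on $\Gamma_-\cup\Gamma_\ell\cup\Gamma_+$ with $\eps=\eta^2$, and set $(\rho,m,\Pi)=\mathcal H(N+\varphi)$.

\emph{Step 3: The energy.} In the outer regions let $E$ and $F$ be those of $U_\pm$. In between, set
\[
(E,F)=\begin{cases}
\big(k_0\eta^{3/2},\ 0\big)&\text{in }\Gamma_-,\\[2pt]
\big(k_0\eta^{3/2}+e,\ se-\eta e\kappa(t)\big)&\text{in }\Gamma_\ell,\\[2pt]
\big(k_0\eta^{3/2}+\eta\frac es\kappa(y/s),\ 0\big)&\text{in }\Gamma_+.
\end{cases}
\]
Inside each region $\partial_tE=\partial_yF=0$. So the inequality in \eqref{eq:linear} amounts to $[F]-Y'[E]\leq0$ on each interface $y=Y(t)$. On $y=st$ this expression vanishes. On $y=Y_\ell(t)$ it equals $\eta e(\theta'-\kappa)\leq0$. Where $\theta=0$, these two interfaces coincide and the contributions add up. On $y=Y_\pm(t)$ the expression differs by $O(\eta)$ from \eqref{eq:dissipation}, and is therefore negative for small $\eta$.

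\emph{Step 4: Convex integration.} In $\Gamma_\ell$ our tuple is within $O(\eta)$ of \eqref{eq:layer}. Hence $r_1,r_2,a$ are within $O(\eta)$ of $r_{1,\ell},r_{2,\ell},a_\ell$. In $\Gamma_\pm$ we have
\[
(\rho,m,\Pi)=(\rho_M,0,p_M)+\eta\mathcal Hw_\pm+O(\eta^2).
\]
There \eqref{eq:defects} and \eqref{eq:wave} give
\begin{equation}\label{eq:bulk}
r_2=k_0\eta^{3/2}+O(\eta^2),\qquad r_1+r_2=2E+O(\eta^2),\qquad r_2a=O(\eta^2).
\end{equation}
Since $E\geq k_0\eta^{3/2}$, it follows that $r_1,r_2>0$ and $a=O(\eta^{1/2})$.

We cut the sets of Lemma~\ref{lem:spline} along the lines on which $E$ or $F$ jumps, and use the pieces as cells. Proposition~\ref{prop:realization} yields a competitor $\tU$. By \eqref{eq:circle}, its values are within $O(\eta^{1/2})$ of $U_M$ over $\Gamma_\pm$ and within $O(\eta)$ of $\mathcal D_\ell$ over $\Gamma_\ell$. In particular they lie in $K$.

\emph{Step 5: The action.} The integral of $\tU-U$ vanishes at a.e.~time, by conservation of mass and momentum. So we may replace $L$ by $L(\cdot|U_M)$ on the left of \eqref{eq:variation}. There are then three contributions.

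In the outer regions both solutions have $L(\cdot|U_M)=Q_1h_\pm(L)$, and $U$ contributes nothing elsewhere. By \eqref{eq:curves}, the displacement of the shocks contributes
\[
-\eta Q\sum_\pm h_\pm(L)f_\pm'(t)+O(\eta^{3/2}t\|L\|).
\]

Over a cell in $\Gamma_\ell$ we expand $L(\cdot|U_M)$ to second order in $\mm$ around $\rho\bar\uu$. By \eqref{eq:means} the linear term has mean zero, and the mean of $L(\tU|U_M)$ is at most $\Lambda(L)+O(\eta\|L\|)$. The layer therefore contributes at most $\eta\theta(t)\Lambda(L)+O(\eta^2t\|L\|)$.

Over a cell in $\Gamma_\pm$ we use $L(\tU|U_M)\leq\half\|L\||\tU-U_M|^2$. By \eqref{eq:means} and \eqref{eq:bulk}, the mean of $|\tU-U_M|^2$ is
\[
(\rho-\rho_M)^2+m^2+\rho(r_1+r_2)=2\rho_ME+O(\eta^2).
\]
These regions contribute at most
\[
\eta\rho_M\|L\|\int_{st}^{ct}\frac es\,\kappa(y/s)\dd y+O(\eta^{3/2}t\|L\|).
\]
The sum of the three contributions gives \eqref{eq:variation}.
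\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proof}

A change of inertial frame acts linearly on the states $(\rho,\mm)$. It preserves collisions, competitors and affine functions. We may therefore change the frame freely, provided we transform $L$ accordingly.

\subsection{Choice of the layer}

As $\mu\uparrow0$ we have
\begin{equation}\label{eq:G}
\varsigma(\rho_M+\mu)^2=c^2+G\mu+O(\mu^2),\qquad G=\frac{c^2}{\rho_M}+\frac{p''(\rho_M)}2>0.
\end{equation}
Hence $Q_1=G\mu_1^2+O(|\mu_1|^3)$, and for weak shocks
\begin{equation}\label{eq:H}
h_\pm(L)=H_\pm(L)+O(|\mu_1|\,\|L\|),\qquad H_\pm(L):=\frac1{2G}D^2L(U_M)\big[(1,0,\pm c)\big].
\end{equation}
Here $D^2L(U)[\,\cdot\,]$ denotes the Hessian as a quadratic form.

\begin{lemma}\label{lem:layer}
Let $L\in C^3(\OO)$ be not affine. Then there are an inertial frame, a density $\rho_M$ and a layer such that
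\begin{equation}\label{eq:alternative}
\Lambda(L)<0\qquad\text{or}\qquad\Lambda(L)<Q\big(H_+(L)+H_-(L)\big).
\end{equation}
\end{lemma}

\begin{proof}
Call the vectors $(1,\uu+\sqrt{p'(\rho)}\,\nn)$ with $|\nn|=1$ the \emph{acoustic directions} at the state $(\rho,\rho\uu)$.

\emph{Case 1: At some state, $D^2L$ does not vanish in some acoustic direction.} Take this state as $U_M$, in its rest frame. If the value of the quadratic form is negative, orient the axes so that $\nn=(0,1)$. If it is positive, orient them so that $\nn=(0,-1)$. Thus $H_+<0$ or $H_->0$.

For small $\mu<0$ consider the layer with $\rho_\ell=\rho_M+\mu$ and $r_{1,\ell}=r_{2,\ell}=|\mu|^3$. By \eqref{eq:r2layer}, \eqref{eq:G} and \eqref{eq:defects},
\[
s^2=c^2+G\mu+O(\mu^2),\qquad Q=G\mu^2+O(|\mu|^3),\qquad e=\frac{c^2\mu^2}{\rho_M}+O(|\mu|^3).
\]
Both $se$ and $(e+p(\rho_\ell)-p_M)\mu s/\rho_\ell$ equal $c^3\mu^2/\rho_M+O(|\mu|^3)$. Therefore $a_\ell$ stays bounded as $\mu\uparrow0$, and the discs $\mathcal D_\ell$ stay in a fixed compact set. It follows that $\Lambda=L(U_\ell|U_M)+O(|\mu|^3)$, and hence $\Lambda/Q\to H_+$. For small $|\mu|$, the first alternative in \eqref{eq:alternative} holds if $H_+<0$, and the second holds if $H_->0$.

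\emph{Case 2: At every state, $D^2L$ vanishes in all acoustic directions.} The Hessian of the classical Lagrangian \eqref{eq:L0} is the Lorentzian form
\[
D^2L_0(U)\big[(\dot\rho,\dot\mm)\big]=\frac{|\mathbf z|^2-z_0^2}\rho,\qquad z_0=\sqrt{p'(\rho)}\,\dot\rho,\quad\mathbf z=\dot\mm-\dot\rho\,\uu.
\]
In these coordinates, write $D^2L(U)$ as $A_0z_0^2+2z_0\,\mathbf A\cdot\mathbf z+\mathbf z\cdot A\mathbf z$. Our assumption says that $A_0+2\mathbf A\cdot\nn+\nn\cdot A\nn=0$ for all unit vectors $\nn$. This forces $\mathbf A=0$ and $A=-A_0I$.

So $D^2L=\alpha D^2L_0$ with a $C^1$ function $\alpha$. Taking the exterior derivative of ${\rm d}(\partial_iL)=\alpha\,{\rm d}(\partial_iL_0)$ gives ${\rm d}\alpha\wedge{\rm d}(\partial_iL_0)=0$ for every $i$. The forms ${\rm d}(\partial_iL_0)$ are linearly independent, so $\alpha$ is constant. Thus $L-\alpha L_0$ is affine, and $\alpha\neq0$. For any $\rho_M$ and any layer we obtain
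\[
\Lambda(L)=\alpha\Big(L_0(U_\ell|U_M)+\half(r_{1,\ell}+r_{2,\ell})\Big).
\]
If $\alpha<0$, this is negative for large $r_{1,\ell}$. If $\alpha>0$, fix $\rho_\ell$ and let $s\uparrow\varsigma(\rho_\ell)$ and $r_{1,\ell}\downarrow0$. Then $r_{2,\ell}\to0$, and $\Lambda(L)$ has a negative limit by \eqref{eq:negative}, applied with $\rho_\ell$ in place of $\rho_1$.
\end{proof}

\subsection{Comparison of action}

We call a Lagrangian \emph{regular} if $L(t)=L(t,\cdot)$ belongs to $C^3(\OO)$ for all $t\geq0$ and, for every compact $K\subset\OO$,
\begin{itemize}
\item the function $(1+t)\|L(t)\|_{C^3(K)}$ is bounded and integrable on $(0,\infty)$,
\item $L(t)\to L(0)$ in $C^3(K)$ as $t\downarrow0$.
\end{itemize}

\begin{lemma}\label{lem:comparison}
Let $L$ be regular and let $L(0)$ be not affine. Choose the frame, $\rho_M$ and the layer by applying Lemma~\ref{lem:layer} to $L(0)$, and let $K\subset\OO$ be a compact convex neighborhood of $\{U_M\}\cup\mathcal D_\ell$. Then for every $\rho_1<\rho_M$ close enough to $\rho_M$ there is a profile with compact support in $(0,\infty)$ such that
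\begin{equation}\label{eq:Jnegative}
\int_0^\infty J_{L(t)}(t)\dd t<0.
\end{equation}
The corresponding collision with $t_*=0$ does not fulfill the $L$-principle.
\end{lemma}

\begin{proof}
We keep the layer fixed and let $\rho_1\uparrow\rho_M$. Then $\sigma\to c$ and $q\to\infty$, while $q_\pm/q\to(c\mp s)/(2c)>0$. Eventually $s<\sigma$ and $U_\pm$ lie in the interior of $K$. Write $h_\pm(t)=h_\pm(L(t))$. By \eqref{eq:H} and regularity,
\begin{equation}\label{eq:hbounds}
|h_\pm(t)|\leq\frac C{1+t},\qquad h_\pm(t)\to H_\pm(L(0))\quad\text{as }(t,\mu_1)\to(0,0),
\end{equation}
with $C$ independent of $\rho_1$.

Let $\delta\in(0,1)$. Choose a non-negative $\theta_0\in C_c^\infty(0,\infty)$ with $\int\theta_0=1$ and $\theta_0'\leq\kappa_0:=\frac2\delta\mathbf 1_{(\delta,2\delta)}$. Such a function is obtained by rising from $0$ to $1$ on $(\delta,2\delta)$ and decreasing afterwards. For a duration $\tau>0$ we use the profile
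\[
\theta(t)=\theta_0(t/\tau),\qquad\kappa(t)=\tau^{-1}\kappa_0(t/\tau).
\]
We integrate the three terms of \eqref{eq:J} in time and divide by $\tau$.

The first term gives $\int\theta_0(t)\Lambda(L(\tau t))\dd t$, which tends to $\Lambda(L(0))$ as $\tau\to0$.

By Fubini's theorem, the third term gives at most $C_1\tau^{-1}\int t\kappa(t)\dd t=3C_1\delta$, where $C_1=\rho_Me\sup_t\|L(t)\|$.

For the second term, \eqref{eq:f} and \eqref{eq:hbounds} yield
\begin{align*}
\frac1\tau\int_0^\infty h_\pm f_\pm'\dd t&=\sum_{n\geq0}\int_0^\infty\theta_0(t)\big[h_\pm(q^{2n}q_\pm\tau t)-h_\pm(q^{2n+1}q_\mp\tau t)\big]\dd t\\
&=\int_0^\infty\theta_0(t)\,h_\pm(q_\pm\tau t)\dd t+O\Big(\frac1{\delta q^2\tau}\Big).
\end{align*}
If $\tau=q^{-1/2}$, then $q_\pm\tau\to\infty$ and this expression tends to $0$. If $\tau=q^{-3/2}$, then $q_\pm\tau\to0$ and $q^2\tau\to\infty$, and it tends to $H_\pm(L(0))$.

Altogether, with $\Lambda$ and $H_\pm$ evaluated at $L(0)$,
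\[
\limsup_{\rho_1\uparrow\rho_M}\frac1\tau\int_0^\infty J_{L(t)}(t)\dd t\leq3C_1\delta+\begin{cases}
\Lambda,&\tau=q^{-1/2},\\
\Lambda-Q(H_++H_-),&\tau=q^{-3/2}.
\end{cases}
\]
By \eqref{eq:alternative}, one of the two bounds is negative for small $\delta$. This proves \eqref{eq:Jnegative}.

Now fix $\rho_1$ and the profile. Integrating \eqref{eq:variation} in time gives
\[
\mathcal A_L[\tU]-\mathcal A_L[U]\leq\eta\int_0^\infty J_{L(t)}(t)\dd t+C\eta^{3/2}\int_0^\infty t\|L(t)\|\dd t,
\]
which is negative for small $\eta$.
\end{proof}

\subsection{General Lagrangians}

We remove the regularity assumption by averaging over symmetries of \eqref{eq:euler}. For $g=(k,\vb)\in(0,\infty)\times\R^2$ define the linear map
\[
g(\rho,\mm)=\big(k\rho,\ k^{(\gamma+1)/2}\mm+k\rho\vb\big).
\]
If $U$ is an admissible weak solution, then so is
\begin{equation}\label{eq:symmetry}
(t,\xx)\mapsto g\,U\big(t,k^{(1-\gamma)/2}(\xx-t\vb)\big).
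\end{equation}
This transformation maps collisions to collisions of the same strength, and competitors to competitors.

Let $\phi_\eps$ be a smooth probability density supported within distance $\eps<\half$ of the identity $g=(1,\mathbf 0)$. For each state $U$, the map $g\mapsto gU$ is a diffeomorphism onto $\OO$ which depends smoothly on $U$. After the substitution $U'=gU$, the average $\int L(gU)\phi_\eps(g)\dd g$ of a continuous function $L$ is an integral of $L(U')$ against a smooth kernel. Hence this average is smooth in $U$, and its derivatives on a compact set are bounded in terms of the maximum of $|L|$ on a larger compact set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi_\eps\in C_c^\infty(\eps,2\eps)$ be a probability density, and put
\[
L^\eps(t,U)=\iint L(t+\tau,gU)\,\phi_\eps(g)\psi_\eps(\tau)\dd g\dd\tau,\qquad t\geq0.
\]
By \eqref{eq:integrable} and the preceding paragraph, $L^\eps(t_0+\cdot,\cdot)$ is regular for every $t_0\geq0$. Moreover, $L^\eps\to L$ in $L^1_{\rm loc}((0,\infty)\times\OO)$. Since $L$ is non-trivial, the distribution $D_U^2L$ does not vanish. So there are $\eps$ and $t_0$ for which $L^\eps(t_0,\cdot)$ is not affine.

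Lemma~\ref{lem:comparison} provides an arbitrarily weak collision $U$ with $t_*=0$ and a competitor $\tU$ with smaller action for $L^\eps(t_0+\cdot,\cdot)$. By Fubini's theorem, which applies because of \eqref{eq:integrable}, there are $g$ and $\tau$ such that
\[
\int_0^\infty\!\!\int_\R\fint\big(L(t_0+\tau+t,g\tU)-L(t_0+\tau+t,gU)\big)\dd x\dd y\dd t<0.
\]
Transform both solutions by \eqref{eq:symmetry} and delay them by $t_*=t_0+\tau$. For $t<t_*$ extend both by the two incoming shocks of \eqref{eq:collision}. The Riemann data at time $t_*$ are attained strongly from both sides, so we obtain a collision and a competitor. The difference of their actions is $k^{(\gamma-1)/2}$ times the integral above, and hence negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $\eps$ so that $L^\eps(U)=\int L(gU)\phi_\eps(g)\dd g$ is not affine. Apply Lemma~\ref{lem:comparison} to the regular Lagrangian $\mathbf 1_{\{t<1\}}L^\eps$. We obtain an arbitrarily weak collision $U$ with $t_*=0$ and a compactly supported profile $(\theta,\kappa)$ for which $J:=J_{L^\eps}$ satisfies $\int_0^1J\dd t=-2b<0$. By \eqref{eq:f} and \eqref{eq:J}, $J$ is bounded on $(0,\infty)$ and vanishes near $0$.

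For a large number $S>1$ we repeat the layer on all scales $S^{-n}$:
\[
\theta^*(t)=\sum_{n\geq0}S^{-n}\theta(S^nt),\qquad\kappa^*(t)=\sum_{n\geq0}\kappa(S^nt).
\]
This is again a profile. Since \eqref{eq:J} is linear in the profile, the associated function is $J^*(t)=\sum_{n\geq0}S^{-n}J(S^nt)$. For $T_j=S^{-j}$, $j\geq0$, we find
\[
\frac1{T_j^2}\int_0^{T_j}J^*\dd t=\sum_{n\geq0}S^{2(j-n)}\int_0^{S^{n-j}}J\dd t\leq-2b+\frac{\sup|J|}{S-1}\leq-b.
\]
Here we took $S$ so large that the terms with $n<j$ vanish and the last inequality holds.

Let $\tU$ be the competitor of Proposition~\ref{prop:competitor} for the profile $(\theta^*,\kappa^*)$ and a small $\eta$, and put
\[
I_j(g)=\frac1{T_j^2}\int_0^{T_j}\!\!\int_\R\fint\big(L(g\tU)-L(gU)\big)\dd x\dd y\dd t.
\]
By \eqref{eq:variation}, $\int I_j\phi_\eps\dd g\leq-\eta b/2$ for all $j$. The functions $I_j$ are uniformly bounded on the support of $\phi_\eps$, because $\tU=U$ for $|y|>ct$. Fatou's lemma gives a $g$ with $\liminf_jI_j(g)<0$. The images of $U$ and $\tU$ under \eqref{eq:symmetry} then satisfy \eqref{eq:local}.
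\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The layer plays the role of a needle variation in the calculus of variations, with $L(\cdot|U_M)$ as the Weierstrass excess function. It is fed by a small part of the energy that one of the shocks would otherwise dissipate. As in \cite{MP1}, the main perturbation is switched off after a while, and the waves it has created run on.

These waves are what defeats convex Lagrangians. A layer of small amplitude is essentially a sound wave, and in suitable units it raises the action by $H_+$. It also sends a pressure pulse towards each shock. When the pulses arrive they push the shocks outwards for a short time, which lowers the action by $H_++H_-$. The reflected pulses would undo this gain. However, a weak shock travels almost at the speed of sound, so they reach the opposite shock too late to matter. If the layer is created later, even the first pulses arrive too late, and only the cost $H_+$ remains.

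A Lagrangian can pass both tests only if its Hessian vanishes on all sound waves. By the proof of Lemma~\ref{lem:layer}, this property characterizes the classical Lagrangian $L_0$ up to a factor and affine terms. In this sense the proposal of \cite{GGKS1} was the best possible one. It fails at finite amplitude because of \eqref{eq:negative}, which by \eqref{eq:dissipation} is exactly the statement that shocks dissipate energy.

Our theorems do not cover integrands that depend explicitly on $\xx$ or on derivatives of the solution. They also do not cover criteria that discard a solution only when a competitor has a strictly smaller initial rate, or is better at all small times. Finally, we do not know whether the action has a minimizer for our data. If the minimizer were unique, it would be invariant under translations in $x$, and it would thus be a second admissible solution of the one-dimensional problem. To retain a principle of least action type, one would have to give up the classical solution for two weak shocks.

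\begin{thebibliography}{99}
\small

\bibitem{BFH} D.~Breit, E.~Feireisl and M.~Hofmanov\'a. Solution semiflow to the isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 235 (2020), 167--194.

\bibitem{Brenier} Y.~Brenier. Solution by convex minimization of the Cauchy problem for hyperbolic systems of conservation laws with convex entropy. arXiv:1710.03754 (2017).

\bibitem{BCP} A.~Bressan, G.~Crasta and B.~Piccoli. Well-posedness of the Cauchy problem for $n\times n$ systems of conservation laws. \emph{Mem. Amer. Math. Soc.} 146 (2000), no.~694.

\bibitem{CDK} E.~Chiodaroli, C.~De~Lellis and O.~Kreml. Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.} 68 (2015), 1157--1190.

\bibitem{CK} E.~Chiodaroli and O.~Kreml. On the energy dissipation rate of solutions to the compressible isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 214 (2014), 1019--1049.

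\bibitem{Dafermos} C.~Dafermos. The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973), 202--212.

\bibitem{DS09} C.~De~Lellis and L.~Sz\'ekelyhidi~Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math. (2)} 170 (2009), 1417--1436.

\bibitem{DS10} C.~De~Lellis and L.~Sz\'ekelyhidi~Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

\bibitem{GK} B.~Gebhard and J.~J.~Kolumb\'an. On bounded two-dimensional globally dissipative Euler flows. arXiv:2109.14495 (2021).

\bibitem{Gimperlein} H.~Gimperlein. Admissibility criteria for convex integration fan solutions and contact discontinuities in the Euler equation. arXiv:2608.02482 (2026).

\bibitem{GGKS1} H.~Gimperlein, M.~Grinfeld, R.~J.~Knops and M.~Slemrod. The least action admissibility principle. \emph{Arch. Ration. Mech. Anal.} 249 (2025), Paper No.~22.

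\bibitem{GGKS2} H.~Gimperlein, M.~Grinfeld, R.~J.~Knops and M.~Slemrod. On action rate admissibility criteria. \emph{Z. Angew. Math. Phys.} 77 (2026), Paper No.~57.

\bibitem{Glimm} J.~Glimm. Solutions in the large for nonlinear hyperbolic systems of equations. \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{KM} C.~Klingenberg and S.~Markfelder. The Riemann problem for the multidimensional isentropic system of gas dynamics is ill-posed if it contains a shock. \emph{Arch. Ration. Mech. Anal.} 227 (2018), 967--994.

\bibitem{Markfelder} S.~Markfelder. A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. \emph{Nonlinearity} 37 (2024), no.~11.

\bibitem{MP1} S.~Markfelder and V.~Pellhammer. Failure of the least action admissibility principle in the context of the compressible Euler equations. arXiv:2502.09292 (2025).

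\bibitem{MP2} S.~Markfelder and V.~Pellhammer. The local least action criterion fails as a selection criterion for weak solutions of the compressible Euler equations. arXiv:2606.16685 (2026).

\bibitem{PS} M.~J.~D.~Powell and M.~A.~Sabin. Piecewise quadratic approximations on triangles. \emph{ACM Trans. Math. Software} 3 (1977), 316--325.

\bibitem{Vorotnikov} D.~Vorotnikov. A unified duality framework for barotropic, quantum and Korteweg fluids. arXiv:2602.18917 (2026).

\end{thebibliography}

\end{document}
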